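\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Quasi-Tensorization of the Schrijver Number\\ via OR Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor in the exponent, how large the Schrijver number $\vartheta'$ of a strong product can be. If $\lambda_1\ge\dots\ge\lambda_r\ge3$ and $L_i=\log\lambda_i$, then the supremum of $\log\vartheta'(G_1\boxtimes\dots\boxtimes G_r)$ over graphs with $\vartheta'(G_i)\le\lambda_i$ has order
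\[
L_1\Big(\sum_{i\ge2}L_i^2\Big)^{1/2}+\sum_{i\ge2}L_i^2\log i .
\]
This improves the quasi-tensorization theorem of Narang and Tang, and gives a negative answer to their question on polynomial tensorization. When all $\lambda_i$ equal $\lambda$, the supremum is $(\pi^{-2}+o(1))\,r\log r\log^2\lambda$ as $r,\lambda\to\infty$.

We give two applications. The first concerns the graph $G_n$ of acute pairs in the hypercube. We find the order of $\log\vartheta'(G_n^{\boxtimes r})$ for all $n$ and $r$. In particular $\vartheta'(G_n^{\boxtimes2})=n^{\Theta(\log n)}$, which disproves a conjecture of Narang and Tang. The second concerns arbitrary graphs: $\vartheta'(G^{\boxtimes r})^{1/r}$ always converges to the Lov\'asz number $\vartheta(G)$.
\end{abstract}

\section{Introduction}

A semidefinite certificate for one constraint need not extend cheaply to a disjunction of several such constraints. This paper measures the cost of the extension. The following extremal problem shows where the question comes from.

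A family of $r$-tuples of unit vectors in $\R^n$ is \emph{$r$-way acute-free} if any two of its members have a nonpositive inner product in at least one of the $r$ coordinates. Let $M_r(n)$ be the largest size of such a family. The problem arose from the geometric lemma behind the multicolor Ramsey bound of \cite{BBC}, and was studied by Narang and Tang \cite{NT}. Products of cross-polytopes show that $M_r(n)\ge(2n)^r$.

Call a pair of distinct nonadjacent vertices of a graph a \emph{nonedge}. In the strong product $G_1\boxtimes\dots\boxtimes G_r$, two tuples form a nonedge exactly when they do so in some coordinate. Let $G_n$ be the graph on $\{\pm1\}^n$ whose nonedges are the pairs with $\ip xy\le0$. Acute-free families in the hypercube are then the independent sets of $G_n^{\boxtimes r}$.

The independence number of a graph is at most its \emph{Schrijver number} \cite{Sch,MRR},
\begin{equation}\label{eq:primal}
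\vartheta'(G)=\max\big\{\ip JX:\ X\succeq0,\ \operatorname{Tr}X=1,\ X_{uv}=0\text{ on edges},\ X_{uv}\ge0\text{ for all }u,v\big\}.
\end{equation}
Dropping the last constraint gives the Lov\'asz number $\vartheta(G)$, which is multiplicative under strong products \cite{Lov}. The Schrijver number can be far smaller: $\vartheta'(G_n)\le2n$, whereas $\vartheta(G_n)$ is exponential in $n$ \cite{Sam}. However, it is not multiplicative, even on powers of one graph \cite{CMR}, and it can be smaller than the Shannon capacity \cite{Sas}. To describe its behavior on products, put
\[
\Lambda(\lambda_1,\dots,\lambda_r)=\sup\big\{\vartheta'(G_1\boxtimes\dots\boxtimes G_r):\ \vartheta'(G_i)\le\lambda_i\text{ for all }i\big\},
\]
and write $\Lambda_r(\lambda)$ when all the $\lambda_i$ equal $\lambda$. The quasi-tensorization theorem of \cite{NT} says that, for $r\ge2$ and $\lambda_i\ge2$,
\begin{equation}\label{eq:NT}
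\log\Lambda(\lambda_1,\dots,\lambda_r)\le C\log r\sum_{i=1}^r\log^2\lambda_i .
\end{equation}
Narang and Tang asked whether $\Lambda\le\prod_i\lambda_i^{C_r}$ for some constant $C_r$, and they conjectured that $\vartheta'(G_n^{\boxtimes2})\le n^{C}$. Their second result, on Ramsey numbers, has since been improved \cite{YM,Jo} and is not treated here. We know of no earlier improvement of \eqref{eq:NT}, and of no earlier superpolynomial lower bound on $\Lambda$. Our main theorem gives the order of $\log\Lambda$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $r\ge2$ and $\lambda_1\ge\dots\ge\lambda_r\ge2$. Put $L_i=\log\lambda_i$ and
\[
\Psi=L_1\Big(\sum_{i=2}^rL_i^2\Big)^{1/2}+\sum_{i=2}^rL_i^2\log i .
\]
Then $\log\Lambda(\lambda_1,\dots,\lambda_r)\le C\Psi$. If $\lambda_r\ge3$, then also $\log\Lambda(\lambda_1,\dots,\lambda_r)\ge c\Psi$.
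\end{theorem}

For two factors with Schrijver number at least $2$, the theorem gives the sharp inequality
\[
\log\vartheta'(G\boxtimes H)\le C\log\vartheta'(G)\cdot\log\vartheta'(H).
\]
Thus a factor $H$ with bounded Schrijver number has only a polynomial effect, which does not follow from \eqref{eq:NT}. For equal parameters $\lambda\ge3$, the theorem gives $\log\Lambda_r(\lambda)=\Theta(r\log r\log^2\lambda)$. So no constant $C_r$ as above exists for any $r\ge2$, and the factor $\log r$ in \eqref{eq:NT} is needed as well.

\begin{remark}
The lower bound cannot hold down to $\lambda_r=2$. A graph with $\vartheta'(G)\le2$ has a bipartite complement, so $\Lambda_r(2)=2^r$.
\end{remark}

For many large factors, we also find the leading constant.

\begin{theorem}\label{thm:constant}
As $\min(r,\lambda)\to\infty$,
\[
\log\Lambda_r(\lambda)=\Big(\frac1{\pi^2}+o(1)\Big)\,r\log r\log^2\lambda .
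\]
\end{theorem}

Our first application returns to acute-free families, for which \cite{NT} proved $\log M_r(n)=O(r\log r\log^2 n)$.

\begin{theorem}\label{thm:cube}
Let $n,r\ge2$ and $k=\min(\log r,n)$.
\begin{enumerate}
\item[(a)] With absolute implied constants,
\[
\log\vartheta'(G_n^{\boxtimes r})=\Theta\Big(rk\log^2\frac{2n}k\Big)\qquad\text{and}\qquad\log M_r(n)=O\Big(rk\log^2\frac{2n}k\Big).
\]
In particular, $\vartheta'(G_n^{\boxtimes2})=n^{\Theta(\log n)}$.
\item[(b)] As $\min(r,n)\to\infty$, both $\log\vartheta'(G_n^{\boxtimes r})$ and $\log M_r(n)$ are at most
\[
\Big(\frac1{4\pi^2}+o(1)\Big)\,r\log r\log^2n .
\]
If moreover $\log r=n^{o(1)}$, then equality holds for $\log\vartheta'(G_n^{\boxtimes r})$.
\end{enumerate}
\end{theorem}

This disproves the conjecture of \cite{NT}. It does not determine $M_r(n)$ itself; see Section~\ref{sec:conclusion}.

Our second application shows that the advantage of $\vartheta'$ over $\vartheta$ always disappears in high powers. The closest earlier result we know is due to Ac\'in, Duan, Roberson, Sainz and Winter \cite{ADR}. They showed that $\sup_H\vartheta'(G\boxtimes H)/\vartheta(H)=\vartheta(G)$, using auxiliary graphs $H$ built from the complement of $G$. We show that powers of $G$ are enough.

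\begin{theorem}\label{thm:limit}
For every graph $G$, $\ \lim_{r\to\infty}\vartheta'(G^{\boxtimes r})^{1/r}=\vartheta(G)$.
\end{theorem}

\subsection{OR Witnesses and Outlines of our Proofs}

A lower bound on $\vartheta'$ of a product calls for a nonnegative matrix that is supported on the nonedges of the product and is almost positive semidefinite. Suppose that $A$ and $B$ are nonnegative matrices on one factor, that $B$ is supported on nonedges, and that $A+B\succeq0$. Then $(A+B)^{\otimes r}-A^{\otimes r}$ is nonnegative and has the right support, but the subtracted term destroys positive semidefiniteness. We repair this by reweighting the terms of the expansion that contain exactly one $B$. Each coordinate pays back a $\delta$-fraction of $A^{\otimes r}$, up to an error $\tau$, so more than $1/\delta$ coordinates pay back all of it.

\begin{definition}\label{def:witness}
Let $0<\delta\le1$ and $\tau>0$. A \emph{$(\delta,\tau)$-witness} for a graph $G$ consists of symmetric matrices $P,A,B,D$, indexed by $V(G)$, such that:
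\begin{enumerate}
\item[(W1)] $P$ is diagonal with trace $1$, the entries of $A$ are nonnegative with sum $1$, and $0\preceq A\preceq P$;
\item[(W2)] $B$ and $D$ vanish outside the nonedges, $|D|\le B$ entrywise, and $A+B\succeq0$;
\item[(W3)] $D\succeq\delta(A-\tau P)$.
\end{enumerate}
\end{definition}

A witness remains a witness if $\tau$ is increased. All of our lower bounds come from the next lemma.

\begin{lemma}\label{lem:key}
Let $G=G_1\boxtimes\dots\boxtimes G_r$.
\begin{enumerate}
\item[(a)] If every $G_i$ has a $(\delta,\tau)$-witness and $s_0$ is an integer with $1/\delta<s_0\le r$, then
\[
\vartheta'(G)\ge\prod_{s=s_0}^r\frac1\tau\Big(1-\frac1{\delta s}\Big).
\]
\item[(b)] If $G_1$ has a $(1-\delta/2,\tau_1)$-witness and $G_i$ has a $(\delta,\tau_i)$-witness for each $i\ge2$, then
\[
\vartheta'(G)\ge\min\Big\{\frac\delta{4\tau_1},\ \prod_{i=2}^r\frac1{4\tau_i}\Big\}.
\]
\end{enumerate}
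\end{lemma}

\paragraph{Upper bounds.} As in \cite{NT}, we substitute one-coordinate kernels into a polynomial with nonnegative coefficients. We allow a separate error $\kappa_i$ in each coordinate, subject only to $\sum_i\kappa_i<1$, and then optimize these errors. The polynomial is a version of the construction of Beigel, Reingold and Spielman \cite{BRS}. Its building blocks are polynomials with zeros in geometric progression, as in Newman's rational approximation of $|x|$ \cite{New}.

\paragraph{Lower bounds.} We build witnesses on the hypercube as mixtures of noise kernels, which turns (W1)--(W3) into conditions on the moments of two measures on $[-1,1]$. The weights of these measures are the coefficients of another polynomial with zeros in geometric progression. The same product of hyperbolic tangents therefore governs both bounds, and this is why the constants in Theorem~\ref{thm:constant} agree. The oscillating weights are a finite analogue of Stieltjes' example of an indeterminate moment problem \cite{Sti}. We were also guided by the degree lower bounds for intersections of halfspaces in \cite{OS,She}, though we use no result from those papers.

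\subsection{Organization of the Paper}

Section~\ref{sec:upper} proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:constant}. Section~\ref{sec:lower} proves Lemma~\ref{lem:key} and the matching lower bounds. Section~\ref{sec:applications} proves Theorems~\ref{thm:cube} and~\ref{thm:limit}. One interpolation argument is left to the appendix.

\paragraph{Notation.} Graphs are finite and logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $J$ for the all-ones matrix, $\one$ for the all-ones vector, and $\ip XY=\sum_{u,v}X_{uv}Y_{uv}$. For $u>0$, let
\[
\varphi(u)=-\log\tanh(u/2)=\sum_{j\text{ odd}}\frac2je^{-ju}.
\]
This function is positive, decreasing and convex. It satisfies $\int_0^\infty\varphi=\pi^2/4$ and $|1-e^v|/(1+e^v)=e^{-\varphi(|v|)}$ for $v\ne0$.

\section{Upper Bounds for Strong Products}\label{sec:upper}

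A \emph{certificate} for a graph $G$ is a symmetric matrix $K\succeq J$ with $K(u,v)\le0$ on all nonedges. Its \emph{value} is its largest diagonal entry. By semidefinite duality, $\vartheta'(G)$ is the least value of a certificate \cite{Sch}; see also \cite[Section 2]{NT}. The first lemma combines several kernels into one certificate.

\begin{lemma}\label{lem:compose}
Let $Z_1,\dots,Z_m\succeq0$ be matrices indexed by $V(G)$, where $Z_i$ has diagonal entries at most $R_i$. Suppose that for every nonedge $uv$ there is an $i$ with $Z_i(u,v)\in[-\rho_i,-1]$. Let $p_i$ be polynomials with nonnegative coefficients such that $p_i(0)=1$ and $p_i(-t)^2\le\kappa_ip_i(t)^2$ on $[1,\rho_i]$. If $\kappa_i\ge0$ and $\kappa=\sum_i\kappa_i<1$, then
\[
\vartheta'(G)\le\frac1{1-\kappa}\prod_{i=1}^mp_i(R_i)^2 .
\]
\end{lemma}

\begin{proof}
Define
\[
f(t_1,\dots,t_m)=\prod_ip_i(t_i)^2-\sum_i\kappa_i\,p_i(-t_i)^2\prod_{j\ne i}p_j(t_j)^2 .
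\]
The coefficient of $t_1^{e_1}\cdots t_m^{e_m}$ in $f$ is its coefficient in $\prod_ip_i(t_i)^2$ multiplied by $1-\sum_i(-1)^{e_i}\kappa_i>0$. So $f$ has nonnegative coefficients, and $f(0)=1-\kappa$. By the Schur product theorem, the matrix
\[
K(u,v)=f(Z_1(u,v),\dots,Z_m(u,v))/(1-\kappa)
\]
satisfies $K\succeq J$. All the subtracted terms in $f$ are nonnegative at real points. If $t_i\in[-\rho_i,-1]$, the $i$th of them is already at least the first product, so $f\le0$. Hence $K$ is a certificate. Its value is at most $f(R_1,\dots,R_m)/(1-\kappa)$, which gives the bound.
\end{proof}

The polynomials we need are supplied by the following lemma, proved in Subsection~\ref{sub:newman}.

\begin{lemma}\label{lem:newman}
Let $L>0$. In each case below there is a polynomial $p$ with nonnegative coefficients such that $p(0)=1$, $\ p(-t)^2\le\kappa p(t)^2$ on $[1,e^L]$, and $2\log p(e^L)\le E$.
\begin{enumerate}
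\item[(a)] $\kappa=1-e^{-h/2}$ and $E=((L+h)^2+4)/h$, for any $h\ge1$.
\item[(b)] $\kappa=e^{-y}$ and $E=y((L+3)^2+4)$, for any $y\ge1$.
\item[(c)] $\kappa=e^{-y}$ and $E=(\pi^{-2}+o(1))\,yL^2$, as $\min(y,L)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:constant}]
Let $K_i$ be a certificate for $G_i$ of value at most $\lambda_i$. On the product, set $Z_i(u,v)=K_i(u_i,v_i)-1$. Then $Z_i\succeq0$, its entries have absolute value at most $\lambda_i$, and $Z_i(u,v)\le-1$ whenever $u_iv_i$ is a nonedge. So Lemma~\ref{lem:compose} applies with $R_i=\rho_i=\lambda_i$.

Put $T=(\sum_{i\ge2}L_i^2)^{1/2}$ and $h=\max(1,L_1/T)$. Use Lemma~\ref{lem:newman}(a) in the first coordinate. In coordinate $i\ge2$, use Lemma~\ref{lem:newman}(b) with $y=h+2\log i$. Then
\[
1-\kappa\ge e^{-h/2}-e^{-h}\sum_{i\ge2}i^{-2}\ge\tfrac12e^{-h/2}.
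\]
Since every $L_i$ is at least $\log2$, it follows that
\[
\log\vartheta'(G_1\boxtimes\dots\boxtimes G_r)\le C\Big(\frac{L_1^2}h+L_1+hT^2+\sum_{i\ge2}L_i^2\log i\Big).
\]
Here $L_1^2/h\le L_1T$ and $hT^2\le T^2+L_1T$, so the right side is $O(\Psi)$.

For Theorem~\ref{thm:constant}, use Lemma~\ref{lem:newman}(c) with $y=\log(2r)$ in every coordinate. Then $\kappa=1/2$, and each coordinate contributes $(\pi^{-2}+o(1))\log r\log^2\lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:newman}}\label{sub:newman}

\begin{proof}
For $h>0$ and an integer $M\ge0$, take
\[
p(t)=\prod_{m=-M}^{\lceil L/h\rceil+M}(1+te^{-hm}).
\]
Put $X=L+(M+1)h$. Comparing a sum with an integral gives
\begin{equation}\label{eq:cost}
2\log p(e^L)\le\frac2h\int_{-\infty}^X\log(1+e^v)\,dv\le\frac{X^2+\pi^2/3}h\le\frac{X^2+4}h .
\end{equation}
Now let $t=e^u$ with $0\le u\le L$. We may assume that $p(-t)\ne0$, and then $|p(-t)|/p(t)=\exp(-\sum_m\varphi(|u-hm|))$. One of the points $hm$ is within $h/2$ of $u$. Also, for $1\le j\le M$, the $j$th of these points on each side of $u$ is within $jh$ of $u$. Therefore
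\begin{equation}\label{eq:ratio}
\frac{p(-t)^2}{p(t)^2}\le\min\Big\{\tanh(h/4),\ \exp\Big(-4\sum_{j=1}^M\varphi(jh)\Big)\Big\}.
\end{equation}

For (a), take $M=0$ and use $\tanh(h/4)\le1-e^{-h/2}$.

For (b), take $h=1/y$ and $M=\lceil y\rceil$. Then $Mh\le2$ and $X\le L+3$. Since $4\varphi(2)>1$, the sum in \eqref{eq:ratio} satisfies $4\sum_j\varphi(jh)\ge y$.

For (c), fix $\zeta\in(0,1)$ and choose $W\ge1$ with $4\int_{1/W}^W\varphi\ge\pi^2-\zeta$. Take $h=(\pi^2-\zeta)/y$ and $M=\lceil W/h\rceil$. For large $y$ we have $h\le1/W$, and so $4\sum_j\varphi(jh)\ge\frac4h\int_h^W\varphi\ge y$. The bound \eqref{eq:cost} is then at most $y((L+W+2)^2+4)/(\pi^2-\zeta)$. Since $\zeta$ is arbitrary, (c) follows.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

We first prove the lemma that converts witnesses into lower bounds.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For the moment, let $(P_i,A_i,B_i,D_i)$ be a $(\delta_i,\tau_i)$-witness for $G_i$, with arbitrary parameters. Let $K$ be an optimal certificate for $G$. For $I\subseteq[r]$, define
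\[
a_I=\Big\langle K,\ \bigotimes_{i\in I}A_i\otimes\bigotimes_{i\notin I}P_i\Big\rangle ,
\]
where each tensor factor is placed in its own coordinate. By (W1) and $K\succeq J$,
\begin{equation}\label{eq:range}
1\le a_{[r]}\le a_I\le a_\emptyset\le\vartheta'(G).
\end{equation}
For $I\ne\emptyset$, consider the matrix
\[
Y=\Big(\bigotimes_{i\in I}(A_i+B_i)-\bigotimes_{i\in I}A_i+\sum_{i\in I}D_i\otimes\bigotimes_{j\in I\setminus\{i\}}A_j\Big)\otimes\bigotimes_{i\notin I}P_i .
\]
Expand the first product. The term without any $B_i$ cancels. The term whose only $B$-factor is $B_i$ combines with the $i$th summand, leaving the nonnegative factor $B_i+D_i$. Every other term has at least two $B$-factors. So $Y$ is entrywise nonnegative and vanishes outside the nonedges of $G$, and hence $\ip KY\le0$.

On the other hand, $K\succeq0$. The first product in $Y$ is positive semidefinite by (W2), and we can bound each $D_i$ from below by (W3). This gives $\ip KY\ge-a_I+\sum_{i\in I}\delta_i(a_I-\tau_ia_{I\setminus\{i\}})$. We conclude that
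\begin{equation}\label{eq:step}
\Big(\sum_{i\in I}\delta_i-1\Big)a_I\le\sum_{i\in I}\delta_i\tau_i\,a_{I\setminus\{i\}} .
\end{equation}

In case (a), if $|I|=s>1/\delta$, then \eqref{eq:step} gives an $i\in I$ with $a_{I\setminus\{i\}}\ge\tau^{-1}(1-\frac1{\delta s})a_I$. Start from $I=[r]$, remove such indices one at a time, and apply \eqref{eq:range}.

In case (b), let $I=\{1\}\cup U$, where $1\notin U$ and $|U|=s\ge1$. Then \eqref{eq:step} implies
\[
\frac{s\delta}2\,a_I\le\tau_1a_U+\delta\sum_{i\in U}\tau_ia_{I\setminus\{i\}} .
\]
So either $a_U\ge\delta a_I/(4\tau_1)\ge\delta/(4\tau_1)$, or some $i\in U$ satisfies $a_{I\setminus\{i\}}\ge a_I/(4\tau_i)$. Start from $I=[r]$ and remove indices as long as the second alternative holds. If the first alternative ever occurs, we are done by \eqref{eq:range}. Otherwise we reach $a_{\{1\}}\ge\prod_{i\ge2}(4\tau_i)^{-1}$.
\end{proof}

We record two cases of Lemma~\ref{lem:key}(a), both with $s_0=\lceil2/\delta\rceil$. If $\tau\le1/2$ and $r$ is large, then
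\begin{align}
\vartheta'(G)&\ge(2\tau)^{-r/2}&&\text{when }\delta=4/r,\label{eq:half}\\
\vartheta'(G)&\ge(2\tau)^{-(r-r/\log r)}&&\text{when }\delta=(2\log r)/r.\label{eq:most}
\end{align}

Our witnesses come from measures on the real line. Write $\mu_j=\int t^j\,d\mu(t)$ for the $j$th moment of a finitely supported signed measure $\mu$. An \emph{$(\varepsilon,\delta,\tau)$-pair} consists of a probability measure $\mu$ on $[0,1]$ and a signed measure $\nu$ on $[-1,-\varepsilon]$, both finitely supported, such that $|\nu|$ has mass at most $1$ and
\begin{equation}\label{eq:pair}
\mu_j+|\nu|_j\ge0\quad\text{and}\quad\nu_j\ge\delta(\mu_j-\tau)\qquad\text{for all integers }j\ge0 .
\end{equation}
Here $|\nu|_j$ is the $j$th moment of the measure $|\nu|$. For $0\le b<1$, let $H_{n,b}$ be the graph on $\{\pm1\}^n$ whose nonedges are the pairs with $\ip xy\le-bn$. Thus $H_{n,0}=G_n$. The next two lemmas are proved in Subsections~\ref{sub:transfer} and~\ref{sub:pairs}.

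\begin{lemma}\label{lem:transfer}
Suppose that an $(\varepsilon,\delta,\tau)$-pair exists and that $0\le b<\varepsilon$. Put $\eta=\exp(-n(\varepsilon-b)^2/2)$. Then $H_{n,b}$ has a $(\delta,\tau+2\eta/\delta)$-witness.
\end{lemma}

\begin{lemma}\label{lem:pairs}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $0<\varepsilon\le2/3$ and $\ell=\log(1/\varepsilon)$. An $(\varepsilon,\delta,\tau)$-pair exists in each of these cases.
\begin{enumerate}
\item[(a)] $0<\delta\le1/2$ and $\tau=18\,\delta^{c_0\ell^2}$.
\item[(b)] $0<\delta\le1/2$, $\ \ell\ge8$, and $\tau=2\,\delta^{(\ell-8)^2/\pi^2-1}$.
\item[(c)] $\delta=1-8e^{-h/2}$ and $\tau=4e^{-\ell^2/(8h)}$, where $6\le h\le\ell/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:constant}]
Given $\lambda\ge3$, put $L=\log\lambda$, $b=1/(\lambda-1)$ and $\varepsilon=2/\lambda$. Then $b<\varepsilon\le2/3$ and $\ell=L-\log2\ge L/3$. The certificate $K(x,y)=1+\ip xy/(bn)$ shows that $\vartheta'(H_{n,b})\le\lambda$. Taking $n$ large in Lemma~\ref{lem:transfer}, we see that each pair in Lemma~\ref{lem:pairs} gives a graph with Schrijver number at most $\lambda$ and with a $(\delta,2\tau)$-witness.

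For Theorem~\ref{thm:constant}, use Lemma~\ref{lem:pairs}(b) with $\delta=(2\log r)/r$. By \eqref{eq:most},
\[
\log\Lambda_r(\lambda)\ge\Big(r-\frac r{\log r}\Big)\Big[\Big(\frac{(\ell-8)^2}{\pi^2}-1\Big)\log\frac1\delta-\log8\Big]=\Big(\frac1{\pi^2}-o(1)\Big)rL^2\log r .
\]

We turn to Theorem~\ref{thm:main}. With $c_1=c_0/9$, parts (a) and (c) of Lemma~\ref{lem:pairs} give graphs with Schrijver number at most $\lambda$ whose witnesses have the parameters
\begin{align}
&\big(\delta,\ 36\,\delta^{c_1L^2}\big)&&\text{for }0<\delta\le1/2,\label{eq:low}\\
&\big(1-8e^{-h/2},\ 8e^{-L^2/(72h)}\big)&&\text{for }6\le h\le L/6.\label{eq:high}
\end{align}
Write $\Lambda=\Lambda(\lambda_1,\dots,\lambda_r)$ and $T=(\sum_{i\ge2}L_i^2)^{1/2}\ge1$. Decreasing a parameter or deleting a coordinate cannot increase $\Lambda$. Also, tensoring solutions of \eqref{eq:primal} shows that $\vartheta'(G\boxtimes H)\ge\vartheta'(G)\vartheta'(H)$.

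\emph{Step 1: many equal factors.} There is an absolute constant $s_1$ such that $72(4/s)^{c_1L^2}\le s^{-c_1L^2/2}$ for all $s\ge s_1$ and $L\ge1$. Taking $\delta=4/s$ in \eqref{eq:low} and applying \eqref{eq:half}, we obtain
\begin{equation}\label{eq:equal}
\log\Lambda_s(\lambda)\ge\frac{c_1}4\,sL^2\log s\qquad(s\ge s_1,\ \lambda\ge3).
\end{equation}

\emph{Step 2: one dominant factor.} Suppose that $L_1\ge C_1T$, where $C_1$ is a large absolute constant. Put $h=L_1/(12T)$ and $\delta=16e^{-h/2}$. Then $6\le h\le L_1/6$ and $\delta\le e^{-h/4}\le1/2$. Use \eqref{eq:high} in the first coordinate and \eqref{eq:low} in the others. Since $h$ is large, $4\tau_i\le144e^{-c_1hL_i^2/4}\le e^{-c_1hL_i^2/8}$ for $i\ge2$. Hence
\[
\prod_{i\ge2}\frac1{4\tau_i}\ge e^{c_1L_1T/96},\qquad\frac\delta{4\tau_1}=\frac12\exp\Big(\frac{L_1T}6-\frac{L_1}{24T}\Big)\ge\frac12e^{L_1T/8}.
\]
Lemma~\ref{lem:key}(b) now gives $\log\Lambda\ge cL_1T$.

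\emph{Step 3: the general case.} We first claim that $\log\Lambda\ge cL_2^2$. If $L_2\ge C_1\log3$, this follows from Step 2 applied to the two parameters $\lambda_2$ and $\lambda_2^{1/C_1}$. Otherwise it follows from $\Lambda\ge4$.

Fix $j_0$ with $2^{j_0}\ge s_1$. For every $j\ge j_0$ with $2^{j+1}\le r$, apply \eqref{eq:equal} to the coordinates in $(2^j,2^{j+1}]$. Multiplying the resulting bounds gives
\[
\log\Lambda\ge c\sum_jj\,2^jL_{2^{j+1}}^2 .
\]
Up to a constant, the $j$th term bounds the sum of $L_i^2\log i$ over $i\in(2^{j+1},2^{j+2}]$ with $i\le r$. The terms with $2\le i\le2^{j_0+1}$ sum to $O(L_2^2)$. Therefore $\sum_{i\ge2}L_i^2\log i=O(\log\Lambda)$.

It remains to bound $L_1T$. If $L_1\ge C_1T$, Step 2 does this. Otherwise $L_1T\le C_1T^2=O(\sum_{i\ge2}L_i^2\log i)$. In both cases $\Psi=O(\log\Lambda)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{sub:transfer}

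\begin{proof}
Let $P$ be $2^{-n}$ times the identity matrix. For $t\in[-1,1]$, consider the noise kernel
\[
N_t(x,y)=4^{-n}\prod_{i=1}^n(1+tx_iy_i).
\]
It is nonnegative and its entries sum to $1$. Each Walsh character of degree $j$ is an eigenvector, with eigenvalue $2^{-n}t^j$. Put
\[
A_0=\int N_t\,d\mu(t),\qquad B_0=\int N_t\,d|\nu|(t),\qquad D_0=\int N_t\,d\nu(t).
\]
Then $|D_0|\le B_0$ entrywise. Comparing eigenvalues and using \eqref{eq:pair}, we get
\[
0\preceq A_0\preceq P,\qquad A_0+B_0\succeq0,\qquad D_0\succeq\delta(A_0-\tau P).
\]

Obtain $B_1$ and $D_1$ from $B_0$ and $D_0$ by setting every entry outside the nonedges to zero. Under the probability distribution $2^nN_t(x,\cdot)$, the signs $x_iy_i$ are independent with mean $t$. For $t\le-\varepsilon$, Hoeffding's inequality shows that $\ip xy>-bn$ has probability at most $\eta$. So every row of $B_0-B_1$ and of $D_0-D_1$ has absolute sum at most $2^{-n}\eta$. It follows that $B_1\succeq B_0-\eta P$ and $D_1\succeq D_0-\eta P$. Now set
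\[
A=\frac{A_0+\eta P}{1+\eta},\qquad B=\frac{B_1}{1+\eta},\qquad D=\frac{D_1}{1+\eta}.
\]
Conditions (W1) and (W2) are immediate. Condition (W3) follows from
\[
D_1\succeq\delta\big(A_0+\eta P-(\tau+\eta+\eta/\delta)P\big).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pairs}}\label{sub:pairs}

\begin{proof}
For $h>0$, define
\[
\Delta(h)=\prod_{i\ge0}\tanh^2\frac{h(i+1/2)}2=\exp\Big(-2\sum_{i\ge0}\varphi\big(h(i+\tfrac12)\big)\Big).
\]
Convexity of $\varphi$ gives $h\varphi(h(i+\frac12))\le\int_{hi}^{h(i+1)}\varphi$. We also have $1-\tanh(u/2)\le2e^{-u}$. These two facts yield
\begin{equation}\label{eq:Delta}
\Delta(h)\ge e^{-\pi^2/(2h)}\quad(h>0),\qquad\Delta(h)\ge1-\frac{4e^{-h/2}}{1-e^{-h}}\ge1-8e^{-h/2}\quad(h\ge1).
\end{equation}

Let $m=\lfloor\ell/h\rfloor$. We claim that for every $0<\delta\le\Delta(h)$ there is an $(\varepsilon,\delta,\tau)$-pair with
\begin{equation}\label{eq:tau}
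\tau=\frac2\delta\,e^{-hm^2/2}.
\end{equation}
To construct it, expand
\[
q(x)=\prod_{i=1}^m\big(1+xe^{-h(i-1/2)}\big)=\sum_{k=0}^mq_kx^k ,
\]
and put $t_k=e^{h(k-m)}\in[\varepsilon,1]$. Let $\mu$ give weight $q_k/q(1)$ to the point $t_k$, and let $\nu$ give weight $(-1)^kq_k/q(1)$ to the point $-t_k$. Then $|\nu|$ is the reflection of $\mu$, so the first condition in \eqref{eq:pair} holds. The moments are
\[
\mu_j=e^{-hmj}\,\frac{q(e^{hj})}{q(1)},\qquad\nu_j=(-1)^je^{-hmj}\,\frac{q(-e^{hj})}{q(1)} .
\]
If $0\le j\le m$, exactly $j$ of the factors of $q(-e^{hj})$ are negative. Hence $\nu_j>0$, and
\[
\frac{\nu_j}{\mu_j}=\prod_{i=1}^m\Big|\tanh\frac{h(j-i+1/2)}2\Big|\ge\Delta(h)\ge\delta .
\]
If $j>m$, then $|\nu_j|\le\mu_j\le\mu_m$. Since $q(e^{hm})=e^{hm^2/2}q(1)$, we have $\mu_m=e^{-hm^2/2}$. Therefore $\nu_j\ge\delta\mu_j-2\mu_m=\delta(\mu_j-\tau)$. This proves the claim.

For (b), take $h=\pi^2/(2\log(1/\delta))$. Then $h<8$, and $\delta\le\Delta(h)$ by \eqref{eq:Delta}. Since $hm\ge\ell-8$, we get $e^{-hm^2/2}=\delta^{(hm)^2/\pi^2}\le\delta^{(\ell-8)^2/\pi^2}$.

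For (c), we have $0.6\le\delta\le\Delta(h)$ and $hm\ge\ell/2$. So the value \eqref{eq:tau} is at most $4e^{-\ell^2/(8h)}$.

For (a), suppose first that $\ell\ge20$. Then $(\ell-8)^2/\pi^2-1\ge\ell^2/30$, and (b) applies. If $\ell<20$, use the $(2/3,\delta,18\delta^{c_2})$-pair given by Lemma~\ref{lem:interpolation} in the appendix. It is also an $(\varepsilon,\delta,18\delta^{c_2\ell^2/400})$-pair. So $c_0=\min(1/30,c_2/400)$ works.
\end{proof}

\section{Acute-Free Families and Strong Powers}\label{sec:applications}

\subsection{Proof of Theorem~\ref{thm:cube}}

For a finite set $F$ of unit vectors in $\R^n$, let $G_F$ be the graph on $F$ whose nonedges are the pairs with $\ip xy\le0$. We bound $\vartheta'(G)$ from above for every graph of the form $G=G_{F_1}\boxtimes\dots\boxtimes G_{F_r}$. This includes $G_n^{\boxtimes r}$. It also bounds $M_r(n)$, because every finite $r$-way acute-free family is an independent set in such a graph.

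\begin{proof}[Proof of the upper bounds]
For (a), we restrict to spherical caps, as in the Elias--Bassalygo bound of coding theory. Let $0<s\le3/4$. For a unit vector $x$ and a uniformly random unit vector $w$, let $\sigma$ be the probability that $\ip xw\ge s$. The density of $\ip xw$ is $\gamma_n(1-t^2)^{(n-3)/2}$, where $\gamma_n\ge c\sqrt n$. Integrating over $[s,s+1/(8\sqrt n)]$ gives
\[
\sigma\ge\exp\big(-C(1+ns^2)\big).
\]

Choose $w_1,\dots,w_r$ independently. Let $U$ be the set of vertices $x$ of $G$ with $\ip{x_i}{w_i}\ge s$ for all $i$. Suppose that the induced subgraph on $U$ always has a certificate $K_U$ of value at most $\Gamma$. Extend $K_U$ by zeros, and put $K=\sigma^{-2r}\E K_U$. Then
\[
K\succeq\sigma^{-2r}\,\E[\one_U\one_U^\top]\succeq\sigma^{-2r}\,\E[\one_U]\,\E[\one_U]^\top=J .
\]
So $K$ is a certificate for $G$, and $\vartheta'(G)\le\sigma^{-r}\Gamma$.

If $\log r>n/2$, take $s=3/4$. Then $U$ is a clique, so we may take $\Gamma=1$. This gives $\log\vartheta'(G)=O(rn)$, as required.

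If $\log r\le n/2$, take $s^2=(\log r)/n$. On the cap around $w$, the kernel $1+s^{-2}\ip{x-sw}{y-sw}$ is a certificate of value at most $s^{-2}$, because $\ip{x-sw}{y-sw}\le\ip xy-s^2$ there. So we may take $\Gamma=\Lambda_r(n/\log r)$. Theorem~\ref{thm:main} then gives $\log\vartheta'(G)=O(r\log r\log^2(2n/\log r))$.

For (b), we apply Lemma~\ref{lem:compose} with two kernels for each coordinate:
\[
Z_i(x,y)=\sqrt n\,\ip{x_i}{y_i},\qquad Z_i'(x,y)=Z_i(x,y)+Z_i(x,y)^2-1 .
\]
Both are positive semidefinite, since $\ip xy^2-1/n=\ip{xx^\top-I/n}{yy^\top-I/n}$ for unit vectors. Their diagonal entries are at most $\sqrt n$ and $2n$, respectively. If $\ip{x_i}{y_i}\le0$, then either $Z_i(x,y)\in[-\sqrt n,-1]$ or $Z_i'(x,y)\in[-5/4,-1]$.

We allow the error $1/(4r)$ for each of the $2r$ kernels. For $Z_i$, use Lemma~\ref{lem:newman}(c) with $L=\frac12\log n$. For $Z_i'$, use $p(t)=(1+t)^{\lceil\log(4r)\rceil}$, which works because $|1-t|/(1+t)\le1/9$ on $[1,5/4]$. We obtain
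\[
\log\vartheta'(G)\le\Big(\frac1{4\pi^2}+o(1)\Big)r\log r\log^2n+O(r\log r\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds]
Write $g(r)=\log\vartheta'(G_n^{\boxtimes r})$. This function is superadditive, and $g(r)\ge r\log2$. The latter bound proves (a) for bounded $n$, so assume that $n$ is large. We use Lemma~\ref{lem:transfer} with $b=0$. Let $s_2$ be a large absolute constant.

Suppose first that $s_2\le r\le e^{n/8}$. Take $\varepsilon=((\log r)/n)^{1/4}$ and $\delta=4/r$. Then $\ell=\frac14\log(n/\log r)\ge1/2$, so $\varepsilon\le2/3$ and $e^{2\ell}\ge2+2\ell^2$. Consequently
\[
\eta=\exp\big(-\tfrac12e^{2\ell}\log r\big)\le r^{-1-\ell^2}.
\]
By Lemma~\ref{lem:pairs}(a), $G_n$ has a $(4/r,\tau)$-witness with $\tau=19(4/r)^{c_0\ell^2}$. Since $s_2$ is large, $2\tau\le r^{-c_0\ell^2/2}$. Now \eqref{eq:half} gives $g(r)\ge c\,r\ell^2\log r$, as required.

If $r>e^{n/8}$, put $r'=\lfloor e^{n/8}\rfloor$. The previous case gives $g(r)\ge\lfloor r/r'\rfloor g(r')\ge crn$.

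If $2\le r<s_2$, take $\varepsilon=n^{-1/4}$ and use Lemma~\ref{lem:pairs}(c) with $h=6$. Then $G_n$ has a $(\delta,\tau)$-witness with $\delta\ge0.6$ and
\[
\tau=4e^{-(\log n)^2/768}+4e^{-\sqrt n/2}.
\]
Lemma~\ref{lem:key}(a), applied to two factors with $s_0=2$, gives $g(r)\ge g(2)\ge\log(1/(6\tau))\ge c\log^2n$. This completes (a).

For (b), take $\varepsilon^2=(\log r)(\log n)^3/n$ and $\delta=(2\log r)/r$. Since $\log r=n^{o(1)}$, we have $\ell=(\frac12-o(1))\log n$. Moreover $\eta=r^{-(\log n)^3/2}$, so $2\eta/\delta\le\delta^{\ell^2}$. By Lemma~\ref{lem:pairs}(b), $G_n$ has a $(\delta,\tau)$-witness with $\tau=3\delta^{(\ell-8)^2/\pi^2-1}$. Then \eqref{eq:most} gives $g(r)\ge(\frac1{4\pi^2}-o(1))\,r\log r\log^2n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

\begin{proof}
Write $\vartheta=\vartheta(G)$ and $V=V(G)$. Since $\vartheta'(G^{\boxtimes r})\le\vartheta(G^{\boxtimes r})=\vartheta^r$, only a lower bound is needed. We build a witness from an optimal solution $X$ of the program defining $\vartheta$.

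Let $P$ be the diagonal part of $X$, and put $p=P\one$. For any vector $z$, the matrix $(z_uX_{uv}z_v)$ is a nonnegative multiple of a feasible solution, so $z^\top Xz\le\vartheta\,z^\top Pz$. Thus $\vartheta P-X\succeq0$. Equality holds at $z=\one$, and therefore $X\one=\vartheta p$. The Cauchy--Schwarz inequality now gives
\[
X\succeq\frac{(X\one)(X\one)^\top}{\one^\top X\one}=\vartheta\,pp^\top\qquad\text{and}\qquad pp^\top\preceq P .
\]
Also $|X_{uv}|\le\sqrt{p_up_v}$. So the entrywise absolute value of $X-P$ satisfies $|X-P|\succeq-|V|P$.

Fix $\zeta\in(0,1)$ and put
\[
\delta=\frac\zeta{|V|},\qquad A=(1-\zeta)pp^\top+\zeta P,\qquad D=\frac{\delta(1-\zeta)}\vartheta(X-P),\qquad B=|D| .
\]
Then (W1) holds. The matrix $X-P$ is supported on nonedges, and $B\succeq-\zeta P$ because $\vartheta\ge1$. So (W2) holds. Finally,
\[
D\succeq\delta(1-\zeta)\big(pp^\top-P/\vartheta\big)\succeq\delta\big(A-(\zeta+1/\vartheta)P\big).
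\]
Hence $G$ has a $(\delta,\tau)$-witness with $\tau=\zeta+1/\vartheta$. The factors in Lemma~\ref{lem:key}(a) tend to $1/\tau$ as $s\to\infty$, so $\liminf_r\vartheta'(G^{\boxtimes r})^{1/r}\ge1/\tau$. Let $\zeta\to0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lemmas~\ref{lem:compose} and~\ref{lem:key} reduce upper and lower bounds for a strong product to one-coordinate problems, whose solutions turn out to match. This determines the order of $\log\Lambda$ whenever all parameters are at least $3$, and it settles both questions posed at the end of \cite{NT}.

We were not able to carry the lower bounds over from the semidefinite program to actual acute-free families. The bounds for two coordinates remain $4n^2\le M_2(n)\le n^{O(\log n)}$.

\begin{problem}
Is $M_2(n)$ bounded by a polynomial in $n$?
\end{problem}

By Theorem~\ref{thm:cube}, a positive answer cannot come from bounding $\vartheta'(G_n^{\boxtimes2})$, even for families inside the hypercube. A second question concerns the constant in Theorem~\ref{thm:constant} when only one parameter grows.

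\begin{problem}
Determine the asymptotics of $\log\Lambda_r(\lambda)$ for fixed $r$ as $\lambda\to\infty$, and for fixed $\lambda>2$ as $r\to\infty$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADR} A.~Ac\'in, R.~Duan, D.~E.~Roberson, A.~B.~Sainz and A.~Winter. A new property of the Lov\'asz number and duality relations between graph parameters. \emph{Discrete Appl. Math.} 216 (2017). arXiv:1505.01265.

\bibitem{BBC} P.~Balister, B.~Bollob\'as, M.~Campos, S.~Griffiths, E.~Hurley, R.~Morris, J.~Sahasrabudhe and M.~Tiba. Upper bounds for multicolour Ramsey numbers. \emph{J. Amer. Math. Soc.} 39 (2026), 765--780.

\bibitem{BRS} R.~Beigel, N.~Reingold and D.~Spielman. PP is closed under intersection. \emph{J. Comput. System Sci.} 50 (1995), 191--202.

\bibitem{CMR} T.~Cubitt, L.~Man\v{c}inska, D.~E.~Roberson, S.~Severini, D.~Stahlke and A.~Winter. Bounds on entanglement-assisted source-channel coding via the Lov\'asz $\vartheta$ number and its variants. \emph{IEEE Trans. Inform. Theory} 60 (2014). arXiv:1310.7120.

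\bibitem{Jo} S.~Jo. An improved upper bound for multicolour Ramsey numbers. arXiv:2609.04596, 2026.

\bibitem{Lov} L.~Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{MRR} R.~J.~McEliece, E.~R.~Rodemich and H.~C.~Rumsey. The Lov\'asz bound and some generalizations. \emph{J. Combin. Inform. System Sci.} 3 (1978), 134--152.

\bibitem{NT} I.~Narang and Y.~Tang. Schrijver number quasi-tensorization and multicolor Ramsey bounds via robust OR polynomials. arXiv:2607.25023, 2026.

\bibitem{New} D.~J.~Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11 (1964), 11--14.

\bibitem{OS} R.~O'Donnell and R.~A.~Servedio. New degree bounds for polynomial threshold functions. \emph{Combinatorica} 30 (2010), 327--358.

\bibitem{Sam} A.~Samorodnitsky. Extremal properties of solutions for Delsarte's linear program. Manuscript, 1998.

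\bibitem{Sas} I.~Sason. An example showing that Schrijver's $\vartheta$-function need not upper bound the Shannon capacity of a graph. arXiv:2505.07778, 2025.

\bibitem{Sch} A.~Schrijver. A comparison of the Delsarte and Lov\'asz bounds. \emph{IEEE Trans. Inform. Theory} 25 (1979), 425--429.

\bibitem{She} A.~A.~Sherstov. The intersection of two halfspaces has high threshold degree. \emph{SIAM J. Comput.} 42 (2013), 2329--2374.

\bibitem{Sti} T.~J.~Stieltjes. Recherches sur les fractions continues. \emph{Ann. Fac. Sci. Toulouse} 8 (1894).

\bibitem{YM} Yang and Mao. New upper bound for multicolor Ramsey numbers. arXiv:2608.01962, 2026.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Pairs on a Short Interval}

The construction in Subsection~\ref{sub:pairs} is not useful when $\ell$ is small. In that range we use interpolation instead.

\begin{lemma}\label{lem:interpolation}
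Let $c_2=\log(49/48)/\log300$. For every $0<\delta\le1$ there is a $(2/3,\delta,18\delta^{c_2})$-pair.
\end{lemma}

\begin{proof}
Let $\mu$ be the unit mass at $0.7$, and let $d=\lfloor\log(1/\delta)/\log300\rfloor$. If $d=0$, then $18\delta^{c_2}\ge1$ and $\nu=0$ works. So assume that $d\ge1$.

The map $\psi(z)=(3z-2)/(3-2z)$ is an automorphism of the unit disc. It sends $w=41/44<0.94$ to $0.7$. It sends the nodes $w_k=-k/(50d)$, for $0\le k<d$, into $[-0.7,-2/3]$. Let
\[
\beta_k=\prod_{i\ne k}\frac{w-w_i}{w_k-w_i}
\]
be the Lagrange weights for evaluation at $w$. Since $|w-w_i|\le1$,
\[
\sum_k|\beta_k|\le\sum_k\frac{(50d)^{d-1}}{k!\,(d-1-k)!}=\frac{(100d)^{d-1}}{(d-1)!}\le300^d\le\frac1\delta .
\]
Let $\nu$ give weight $\delta\beta_k$ to the point $\psi(w_k)$. Then $|\nu|$ has mass at most $1$ and is supported in $[-0.7,-2/3]$. So $|\nu|_j\ge-0.7^j=-\mu_j$, which is the first condition in \eqref{eq:pair}.

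The function $\psi^j$ is analytic near the closed unit disc and has modulus $1$ on the unit circle. Hermite's formula for the interpolation error gives
\[
\mu_j-\frac{\nu_j}\delta=\psi(w)^j-\sum_k\beta_k\psi(w_k)^j=\frac1{2\pi\mathrm i}\oint_{|z|=1}\frac{\psi(z)^j}{z-w}\prod_{k=0}^{d-1}\frac{w-w_k}{z-w_k}\,dz .
\]
The right side has absolute value at most $\frac1{0.06}\big(\frac{0.96}{0.98}\big)^d\le17\big(\frac{48}{49}\big)^d\le18\delta^{c_2}$. This is the second condition in \eqref{eq:pair}.
\end{proof}

\end{document}
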